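\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\DV}{DV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\lambda_*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Wills' Conjecture on Volume, Surface Area\\ and Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bokowski, Hadwiger and Wills proved that the number of integer points in a convex body exceeds its volume minus half its surface area. Wills conjectured an extension to arbitrary lattices in $\R^d$. We determine the best coefficient of the surface area for every lattice, up to a factor less than $10$. It follows that the conjectured coefficient can be too small by a factor of order $\sqrt d$, and not by more, and that the conjecture is false for all $d\geq361$. For bodies without interior lattice points we prove it in every dimension. We also settle two related conjectures, of Schnell and of Henk and Wills.
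\end{abstract}

\section{Introduction}

Throughout, $L$ is a lattice of full rank in $\R^d$ and $L^*$ is its dual lattice. By $D_i=D_i(L)$ we mean the least determinant of an $i$-dimensional sublattice of $L$, so that $D_d=\det L$, and we put $D_0=1$. One has $D_{d-j}(L)=D_d(L)D_j(L^*)$, see \cite{Sch92}. In particular
\[
\ls=D_{d-1}/D_d
\]
is the length of a shortest non-zero vector of $L^*$. A {\em convex body} $K$ is a compact convex set with interior points. We write $\vol K$ for its volume, $F(K)$ for its surface area, and $G(K)$ and $G^\circ(K)$ for the number of points of $L$ in $K$ and in $\inte K$. Unless stated otherwise, $d\geq2$.

For the integral lattice these quantities are linked by a classical inequality \cite{BHW}. Its case $G(K)=0$ is due to Hadwiger \cite{Had70}.

\begin{theorem}[Bokowski, Hadwiger, Wills, 1972]\label{t:bhw}
If $L=\Z^d$, then every convex body $K$ satisfies $G(K)>\vol K-\frac12F(K)$.
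\end{theorem}

Surface area is not invariant under volume preserving linear maps, so the theorem does not carry over to other lattices by a change of basis. Wills conjectured (see \cite{Wil,SW,HW}) that
\begin{equation}\label{e:wills}
G(K)>\frac{\vol K}{D_d}-\frac{F(K)}{2D_{d-1}}
\end{equation}
for all $K$ and $L$. This is a proposed answer to the following question.

\begin{problem}\label{p:main}
For a lattice $L$, find the least number $\beta(L)$ such that
\[
\vol K-G(K)\det L\leq\beta(L)\,F(K)\qquad\mbox{for all convex bodies }K.
\]
\end{problem}

Large pieces of a slab show that $\beta(L)\geq1/(2\ls)$, and \eqref{e:wills} would give equality. So let $w_d$ be the supremum of $2\ls\beta(L)$ over all lattices in $\R^d$. Schnell and Wills \cite{SW} proved the conjecture in the plane. Schnell \cite{Sch92} bounded $w_d$ by a power of $d$ with the help of a transference theorem. Since $\beta(L)$ is at most the covering radius $\mu(L)$, Banaszczyk's bound $\mu(L)\ls\leq d/2$ from \cite{Ban} gives $w_d\leq d$. We know of no earlier bound of smaller order.

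Theorem~\ref{t:main} answers Problem~\ref{p:main} for every lattice, up to an absolute constant. It leads to the exact order of $w_d$ and disproves the conjecture (Theorem~\ref{t:order}). In contrast, \eqref{e:wills} is always true when $G^\circ(K)=0$ (Theorem~\ref{t:free}). We derive this from a sharp isoperimetric inequality for periodic sets (Theorem~\ref{t:periodic}). The conjectures of Schnell and of Henk and Wills are treated in Section~\ref{s:cons}.

Our starting point is the work of Hern\'andez Cifre, Sch\"urmann and Vallentin \cite{HSV} on the isodiametric problem. They move a body piece by piece into a Dirichlet-Voronoi cell, and they find that intersections of a ball with such a cell are extremal. We use the same cutting and moving, but allow the pieces to overlap and to carry weights. Our counterexamples are again intersections of a ball with a Dirichlet-Voronoi cell.

\section{Main Results}

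The conjecture involves only $D_d$ and $D_{d-1}$. It turns out that all minimal determinants are needed. We set
\[
\tau(L)=\max_{1\leq j\leq d}\Bigl(\frac{D_d}{D_{d-j}}\Bigr)^{1/j}
=\max_{1\leq j\leq d}D_j(L^*)^{-1/j}.
\]
The term $j=1$ equals $1/\ls$, and $\tau(\Z^d)=1$. This parameter is familiar from the reverse Minkowski theorem \cite{RS}.

\begin{theorem}\label{t:main}
Every lattice $L$, of any dimension, satisfies
\[
0.109\,\tau(L)\leq\beta(L)\leq1.05\,\tau(L).
\]
\end{theorem}

The upper bound uses a recent theorem of Letwin, Reis and Rothvoss \cite{LRR}. None of our other results depends on that theorem.

\begin{theorem}\label{t:order}
For all $d\geq2$ we have $\sqrt d/19<w_d<\s\sqrt{d+4}$. In particular, for each $d\geq361$ there are a lattice and a convex body in $\R^d$ which violate \eqref{e:wills}.
\end{theorem}

\begin{theorem}\label{t:free}
If the convex body $K$ has no point of $L$ in its interior, then
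\[
\frac{\vol K}{D_d}<\frac{F(K)}{2D_{d-1}}.
\]
For no lattice can the factor $1/2$ be decreased.
\end{theorem}

For $L=\Z^d$ this is Hadwiger's theorem, and for balls it is the transference bound of Banaszczyk quoted above.

For a measurable set $M$ with $M+L=M$, let $v(M)\in[0,1]$ be its density, and let $F_L(M)$ be the perimeter, in the sense of De Giorgi, of its image in the torus $\R^d/L$. We call $M$ a {\em half slab} if, up to a null set,
\[
M=\{x:\cos(2\pi\ip{\xi}{x}+c)>0\}
\]
for some $c\in\R$ and some $\xi\in L^*$ with $\|\xi\|=\ls$.

\begin{theorem}\label{t:periodic}
Let $M$ be $L$-periodic with $0<v(M)<1$. Then
\[
F_L(M)\geq8D_{d-1}\,v(M)\bigl(1-v(M)\bigr),
\]
and equality holds precisely for half slabs.
\end{theorem}

The inequality was proved by Hadwiger \cite{Had72} for $\Z^d$ and by Schnell and Wills \cite{SW} for $d=2$. It shows that the Cheeger constant of every flat torus equals $4\ls$. For comparison, the version of Buser's inequality in \cite{DM} yields a lower bound of about $3.55\ls$.

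\section{Proofs of Theorems~\ref{t:main} and~\ref{t:order}}\label{s:order}

Let $B_d(r)$ be the ball of radius $r$ about the origin, and let $\kappa_d=\vol B_d(1)$. We write $\DV(L)$ for the Dirichlet-Voronoi cell of $L$, and $\nu$ for outer unit normals. Shrinking $K$ slightly shows that $\beta(L)$ does not change if $G$ is replaced by $G^\circ$. Both $\beta$ and $\tau$ are homogeneous of degree one in $L$. In dimension one we put $F(K)=2$, and then $\beta(L)=\frac12\det L$.

We begin with the upper bounds. Call a probability density $f$ on $\R^d$ a {\em tiling density} if
\begin{equation}\label{e:tile}
\sum_{y\in L}f(x+y)=\frac1{\det L}\qquad\mbox{for almost all }x.
\end{equation}
The uniform density on $\DV(L)$ is the basic example. The next lemma combines cutting and moving with a midpoint argument of the kind used for covering radii in \cite{GMR}.

\begin{lemma}\label{l:fold}
Let the random vector $X$ have a tiling density. Then every convex body $K$ satisfies
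\[
\vol K-G(K)\det L\leq2\int_{\partial K}\mathbb E|\ip{X}{\nu}|\,dS.
\]
Hence $\beta(L)\leq2\sup_{\|u\|=1}\mathbb E|\ip Xu|$.
\end{lemma}

\begin{proof}
Let $f$ be the density. For $x\in\R^d$ and $y\in L$ put
\[
p(x,y)=\det L\int f(z)f(y-x-z)\,dz.
\]
Then $\sum_{y\in L}p(x,y)=1$ by \eqref{e:tile}, and $\int p(x,y)\,dx=\det L$. Therefore
\begin{equation}\label{e:split}
\vol K\leq G(K)\det L+\int_K\sum_{y\in L\setminus K}p(x,y)\,dx.
\end{equation}
Let $y\notin K$ and $z'=y-x-z$. The point $y$ is the midpoint of $x+2z$ and $x+2z'$, so at least one of these two points lies outside $K$. The integrand of $p(x,y)$ is symmetric in $z$ and $z'$. Using \eqref{e:tile} again, we get
\[
\sum_{y\in L\setminus K}p(x,y)
\leq2\det L\int\limits_{x+2z\notin K}f(z)\sum_{y\in L}f(y-x-z)\,dz
=2\,\mathbb P(x+2X\notin K).
\]
For fixed $z\neq0$, the set $\{x\in K:x+2z\notin K\}$ meets each line parallel to $z$ in length at most $2\|z\|$. By Cauchy's projection formula its volume is at most $\int_{\partial K}|\ip z\nu|\,dS$. We insert this in \eqref{e:split} and apply Fubini's theorem.
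\end{proof}

We need two tiling densities. The first one comes from a Fourier analytic construction of the type used by Yudin \cite{Yud}.

\begin{lemma}\label{l:band}
There is a rotation invariant tiling density $f$ with
\[
\int\|x\|^2f(x)\,dx=\frac{c_d^2}{\ls^2},\qquad\mbox{where }c_d=\frac1\pi\sqrt{\frac{d(d+4)}2}.
\]
Moreover, $\mu(L)\ls\leq c_d$.
\end{lemma}

\begin{proof}
Let $\psi$ be the positive multiple of $\max\{0,1-4\|\xi\|^2/\ls^2\}$ with $\int\psi^2=1$. Polar coordinates give $\int\|\nabla\psi\|^2=2d(d+4)/\ls^2$. Put $f=\widehat\psi^{\,2}$, where the Fourier transform has kernel $e^{-2\pi i\ip x\xi}$. By Plancherel's theorem, $f$ is a probability density with the stated second moment.

The Fourier transforms of $f$ and of $\|x\|^2f$ are $\psi*\psi$ and a multiple of $\sum_i\partial_i\psi*\partial_i\psi$. Both vanish for $\|\xi\|\geq\ls$, and so on $L^*\setminus\{0\}$. Thus the periodizations of $f$ and $\|x\|^2f$ are almost everywhere constant. This gives \eqref{e:tile}. It also shows that for almost every $x$ a weighted mean of the numbers $\|x+y\|^2$, $y\in L$, equals $c_d^2/\ls^2$. Hence $\mu(L)\leq c_d/\ls$.
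\end{proof}

The second density is supplied by \cite[Th.~1.1]{LRR}.

\begin{theorem}[Letwin, Reis, Rothvoss]\label{t:lrr}
If all non-zero sublattices of $L^*$ have determinant at least $1$, then $L$ has an even, smooth and positive tiling density $f$ with $\nabla^2(-\log f)\succeq\frac{2\pi}e\,\mathrm{Id}$ everywhere.
\end{theorem}

We turn to the lower bounds. In high dimensions, a lattice point close to the boundary of a ball can be cut off at a cost in volume which is far less than $\det L$.

\begin{proposition}\label{p:caps}
Every lattice in $\R^d$, $d\geq1$, has $\beta(L)\geq0.109\,(\det L)^{1/d}$.
\end{proposition}

The following lemma handles the small dimensions. It will also allow us to pass from $\det L$ to $\tau(L)$.

\begin{lemma}\label{l:proj}
Let $W\neq\{0\}$ be a subspace spanned by vectors of $L^*$, and let $L|W$ be the orthogonal projection of $L$ to $W$. Then $\beta(L)\geq\beta(L|W)$. In particular $\beta(L)\geq1/(2\ls)$.
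\end{lemma}

\begin{proof}
We may assume $W\neq\R^d$. Let $K'$ be a convex body in $W$, let $B$ be a ball of radius $R$ in $W^\perp$, and let $K=K'\times B$. As $R\to\infty$, each point of $K'\cap(L|W)$ is the image of $(1+o(1))\vol B/\det(L\cap W^\perp)$ points of $K\cap L$. Also $F(K)=(1+o(1))F(K')\vol B$. The first claim now follows from $\det L=\det(L|W)\det(L\cap W^\perp)$. For the second, let $W$ be spanned by a shortest vector of $L^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:caps}]
Let $\det L=1$. Minkowski's first theorem gives $\ls\leq\sqrt d$, so for $d\leq3$ we have $\beta(L)\geq1/(2\sqrt3)$. Now let $d\geq4$ and
\[
\rho=\kappa_d^{-1/d},\qquad R=\rho\sqrt{2d/5},\qquad r=\sqrt{R^2-\rho^2}.
\]
For $x\in\DV(L)$ let $S_x=\{y\in x+L:r<\|y\|\leq R\}$, and put
\[
K_x=B_d(R)\cap\{z:\|z\|\leq\|z-2y\|\mbox{ for all }y\in S_x\}.
\]
Each $y\in S_x$ lies on the hyperplane which it defines. So all points of $x+L$ in $\inte K_x$ belong to $B_d(r)$. The cap removed by one such hyperplane has volume at most
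\[
\kappa_{d-1}\int_r^R\frac tr\,(R^2-t^2)^{(d-1)/2}\,dt
=\frac{\kappa_{d-1}}{\kappa_d}\cdot\frac{\rho}{(d+1)r}
\leq\sqrt{\frac5{2\pi(d+1)(2d-5)}}\leq\frac1d.
\]
Here we used $\kappa_{d-1}/\kappa_d\leq\sqrt{(d+1)/(2\pi)}$ and $d\geq4$.

Consider the translate $K_x-x$, and let $N_s(x)$ be the number of points of $x+L$ in $B_d(s)$. We have shown that
\[
\vol K_x-G^\circ(K_x-x)\geq\kappa_dR^d-\tfrac1d\bigl(N_R(x)-N_r(x)\bigr)-N_r(x).
\]
The mean of $N_s$ over $\DV(L)$ is $\kappa_ds^d$. So for some $x$ the left hand side is at least $(1-1/d)\kappa_d(R^d-r^d)$. Moreover, $(r/R)^d=(1-\frac5{2d})^{d/2}\leq e^{-5/4}$, and $F(K_x)\leq d\kappa_dR^{d-1}$ by monotonicity. Thus
\[
\beta(L)\geq\Bigl(1-\frac1d\Bigr)\bigl(1-e^{-5/4}\bigr)\frac Rd.
\]
Stirling's formula gives $\rho\geq(\pi d)^{1/(2d)}\sqrt{d/(2\pi e)}$. For $d\geq4$ we have $\pi d(1-1/d)^{2d}\geq4\pi(3/4)^8>1$. Therefore
\[
\beta(L)\geq\frac{1-e^{-5/4}}{\sqrt{5\pi e}}>0.109.\qedhere
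\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Scale $L$ so that $\tau(L)=1$. Then all non-zero sublattices of $L^*$ have determinant at least $1$, and some primitive one has determinant $1$. If $W$ is its span, then $L|W=(L^*\cap W)^*$ has determinant $1$. Lemma~\ref{l:proj} and Proposition~\ref{p:caps} give $\beta(L)\geq0.109$.

Let $X$ have the density of Theorem~\ref{t:lrr}. It is a log-concave multiple of the Gaussian density with covariance $\frac e{2\pi}\mathrm{Id}$. By \cite[Th.~5.1]{BL}, the centered absolute moments of order at least $1$ of a linear functional are then no larger than for that Gaussian. So $\mathbb E|\ip Xu|\leq\sqrt e/\pi$ for unit vectors $u$, and Lemma~\ref{l:fold} gives $\beta(L)\leq2\sqrt e/\pi<1.05$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
For the density of Lemma~\ref{l:band} and a unit vector $u$, we have $\mathbb E|\ip Xu|\leq c_d/(\ls\sqrt d)$. Lemma~\ref{l:fold} yields
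\[
w_d\leq\frac{4c_d}{\sqrt d}=\frac{2\sqrt2}\pi\sqrt{d+4}<\sqrt{d+4}.
\]
By the Minkowski-Hlawka theorem, applied to $L^*$, there is a lattice with $\det L=1$ and $\ls\geq\kappa_d^{-1/d}\geq\sqrt{d/(2\pi e)}$. Proposition~\ref{p:caps} gives
\[
w_d\geq0.218\sqrt{d/(2\pi e)}>\sqrt d/19.\qedhere
\]
\end{proof}

\section{Periodic Sets and Lattice-Point-Free Bodies}\label{s:sharp}

To prove Theorem~\ref{t:periodic} we test the spectral gap of the torus with a function of the distance to an isoperimetric hypersurface. This method goes back to Gromov \cite{Gro} and Buser \cite{Bus}. Its reduction to a Sturm-Liouville problem is due to Agol and Benson, see \cite{Ben}. We first solve the one-dimensional problem which arises.

\begin{lemma}\label{l:sl}
Let $a,b\geq0$, $\lambda>0$ and $\ell(s)=(1-s)a+sb$. Suppose that
\begin{equation}\label{e:poinc}
4\pi^2\lambda^2\int_0^1\varphi^2\leq\int_0^1\ell^2\varphi'^2
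\end{equation}
for all $\varphi\in C^1[0,1]$ with mean zero. Then $8\lambda\leq(\sqrt a+\sqrt b)^2$, and the inequality is strict if $a\neq b$.
\end{lemma}

\begin{proof}
If $a=b$, take $\varphi(s)=\cos\pi s$. Next let $a,b>0$ be distinct. Put $q=\log(b/a)$, $\theta=q^{-1}\log(\ell/a)$ and
\[
\varphi=\ell^{-1/2}\Bigl(\cos\pi\theta+\frac q{2\pi}\sin\pi\theta\Bigr).
\]
Then $\varphi'=-(b-a)\bigl(\frac q{4\pi}+\frac\pi q\bigr)\ell^{-3/2}\sin\pi\theta$, which vanishes at both endpoints, and
\[
-(\ell^2\varphi')'=E\varphi,\qquad\mbox{where }E=(b-a)^2\Bigl(\frac14+\frac{\pi^2}{q^2}\Bigr).
\]
So $\varphi$ has mean zero, and \eqref{e:poinc} gives $4\pi^2\lambda^2\leq E$. With $y=q/4$ we have $b-a=(\sqrt a+\sqrt b)^2\tanh y$, and the last inequality becomes
\[
64\lambda^2\leq(\sqrt a+\sqrt b)^4\Bigl(\frac4{\pi^2}+\frac1{y^2}\Bigr)\tanh^2y.
\]
It remains to note that $4/\pi^2<1/2$ and $\coth^2y\geq\frac12+y^{-2}$. With $x=2y$, the latter says $x^2(3+\cosh x)\geq8(\cosh x-1)$, which holds for each Taylor coefficient.

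Finally, let $a=0<b$, the case $b=0<a$ being symmetric. Then \eqref{e:poinc} stays true if $a$ is replaced by $\varepsilon>0$. Letting $\varepsilon\to0$ in $E$, we get $4\pi\lambda\leq b$, so $8\lambda<b$.
\end{proof}

We recall some standard facts, see \cite{Gro,Mor} and \cite[\S2]{Mil}. On a compact Riemannian manifold, the perimeter attains its minimum among the sets of a given volume. After a change on a null set, a minimizer is an open set $A$ with the following properties.
\begin{enumerate}
\item[i)] $\partial A$ is the disjoint union of a relatively open smooth hypersurface $\Sigma$ of constant mean curvature and a closed set of Hausdorff dimension at most $d-8$. The area of $\Sigma$ is the perimeter of $A$.
\item[ii)] If $z\notin\partial A$, then every point of $\partial A$ nearest to $z$ lies in $\Sigma$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
We work on $\R^d/L$ and divide volumes and areas by $\det L$. Let $A$ be a minimizer with volume $v=v(M)$ and perimeter $p$. We have to show that $p\geq8\ls v(1-v)$.

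Let $\delta$ be the signed distance to $\partial A$, negative in $A$. For $x\in\Sigma$, the set $I_x=\{t:\delta(x+t\nu(x))=t\}$ is a compact interval around $0$. On it, the map $(x,t)\mapsto x+t\nu(x)$ has Jacobian
\[
J_x(t)=\prod_{i=1}^{d-1}\bigl(1+tk_i(x)\bigr),
\]
where the $k_i$ are the principal curvatures and all factors are non-negative. We set $J_x=0$ outside $I_x$. By ii), these normal segments cover almost every point of the torus exactly once. So the distribution function $W$ of $\delta$ has the bounded density $w(t)=\int_\Sigma J_x(t)\,dS(x)$, and $W(0)=v$.

Let $H=\sum_ik_i$, which is constant. Inside $I_x$ we have $J_x'\leq HJ_x$ for $t\geq0$, and $J_x'\geq HJ_x$ for $t\leq0$. Hence
\[
J_x(t)\leq1+H\int_0^tJ_x(s)\,ds
\]
on $I_x$. This remains true outside $I_x$, where the right hand side keeps the non-negative value it has at the nearer endpoint. Integration over $\Sigma$ gives
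\[
w(t)\leq\ell(W(t)),\qquad\mbox{where }\ell(s)=p+H(s-v).
\]
In particular, $a=\ell(0)$ and $b=\ell(1)$ are non-negative.

The Lipschitz function $u=W\circ\delta$ is uniformly distributed in $[0,1]$, and $\|\nabla u\|=w(\delta)\leq\ell(u)$ almost everywhere. The first non-zero eigenvalue of the torus is $4\pi^2\ls^2$. Testing it with $\varphi\circ u$, we obtain \eqref{e:poinc} with $\lambda=\ls$. By Lemma~\ref{l:sl} and the Cauchy-Schwarz inequality,
\[
8\ls\leq(\sqrt a+\sqrt b)^2\leq\bigl((1-v)a+vb\bigr)\Bigl(\frac1{1-v}+\frac1v\Bigr)=\frac p{v(1-v)}.
\]

Half slabs have $v=1/2$ and $p=2\ls$, so they give equality. Conversely, suppose that $M$ gives equality. Then we may take $A=M$, and we get $a=b=p=2\ls$ and $v=1/2$. So $g=\cos\pi u$ is a first eigenfunction,
\[
g(z)=\sum_{\xi\in L^*,\ \|\xi\|=\ls}g_\xi\,e^{2\pi i\ip\xi z},
\]
and $w(\delta)=p$ almost everywhere. As $w$ is positive near $0$, we have $W(t)=\frac12+pt$ for small $|t|$. Fix $x\in\Sigma$ with normal $\nu$. Then $g(x+t\nu)=-\sin(2\pi\ls t)$ for small $|t|$, and by analyticity for all $t$. Only $\xi=\pm\ls\nu$ can produce the frequencies $\pm\ls$ on this line, so these two vectors lie in $L^*$ and have $|g_\xi|=1/2$. Since $\sum|g_\xi|^2=\int g^2=1/2$, all other coefficients vanish. Thus $A=\{g>0\}$ is a half slab.
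\end{proof}

Next we move a convex body into the Dirichlet-Voronoi cell and count how often each point is covered.

\begin{proposition}\label{p:half}
If $C$ is a convex body with $v(C+L)\leq1/2$, then $F(C)>4\ls\vol C$.
\end{proposition}

\begin{proof}
Let $m(x)$ be the number of $y\in L$ with $x\in C+y$, and let $M_k=\{m\geq k\}$ for $k\geq1$. Integrating $m$ over $\DV(L)$ gives $\vol C=\det L\sum_kv(M_k)$. On the torus, the distributional gradient of $m$ is the image of the measure $-\nu\,dS$ on $\partial C$. So its total variation is at most $F(C)$. By the coarea formula this total variation equals $\sum_kF_L(M_k)$. All $M_k$ have density at most $1/2$, so Theorem~\ref{t:periodic} yields
\[
F(C)\geq\sum_kF_L(M_k)\geq4D_{d-1}\sum_kv(M_k)=4\ls\vol C.
\]
Suppose that equality holds. Then each $M_k$ is a null set or a half slab. These half slabs are nested, so they coincide. Hence the gradient of $m$ is parallel to a fixed unit vector $u$, and its total variation is at most $\int_{\partial C}|\ip\nu u|\,dS$. This is less than $F(C)$ because $d\geq2$, a contradiction.
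\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The sets $\frac12\inte K+L$ and $-\frac12\inte K+L$ are disjoint, since a common point would give a lattice point in $\frac12\inte K+\frac12\inte K=\inte K$. They have equal density. So Proposition~\ref{p:half} applies to $\frac12K$ and gives $F(K)>2\ls\vol K$. Wide cylinders between two consecutive lattice hyperplanes at distance $1/\ls$ show that the constant is sharp.
\end{proof}

\section{Some Consequences and Remarks}\label{s:cons}

Let $\lambda_1(K)\leq\dots\leq\lambda_d(K)$ be the successive minima of $\frac12(K-K)$ with respect to $L$. Let $V_i$ be the intrinsic volumes, so that $2V_{d-1}=F$. Schnell \cite{Sch95} conjectured that
\begin{equation}\label{e:schnell}
\lambda_{i+1}(K)\cdots\lambda_d(K)\,\frac{\vol K}{D_d}<2^{d-i}\,\frac{V_i(K)}{D_i},\qquad1\leq i\leq d-1.
\end{equation}
For $\Z^d$ this is a theorem of Henk \cite{Hen}. The general case is listed as open in \cite{AH}.

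\begin{theorem}\label{t:schnell}
Inequality \eqref{e:schnell} holds for $i=d-1$. For each fixed $j\geq505$ and all sufficiently large $d$, it fails for $i=d-j$, the ball and a suitable lattice.
\end{theorem}

\begin{proof}
Let $i=d-1$, and scale $K$ so that $\lambda_d(K)=1$. Some primitive $\xi\in L^*$ is orthogonal to all lattice points in $\frac12\inte(K-K)$. Choose $y\in L$ with $\ip\xi y=1$. Then $y+2L$ misses $\frac12\inte(K-K)$. So $\frac14\inte K+L$ is disjoint from its translate by $y/2$. Proposition~\ref{p:half}, applied to $\frac14K$, gives $F(K)>\ls\vol K$, which is \eqref{e:schnell}.

Now fix $j$ and $\theta\in(\frac12,1)$, and let $\rho=\kappa_d^{-1/d}$. Take $L$ at random from the invariant probability measure on lattices of determinant $1$. Then $L^*$ has the same distribution. For $k<d$, the expected number of linearly independent $k$-tuples of lattice vectors in a Borel subset of $\R^{dk}$ equals the volume of that set \cite{Rog}. In particular, with probability at least $1-2\theta^d$ all non-zero vectors of $L$ and $L^*$ are longer than $\theta\rho$.

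Suppose that this event occurs and that $D_j(L^*)\leq(\theta\rho)^j$. A Hermite reduced basis of a minimizing sublattice then consists of vectors of length at most $C_j\rho$, where $C_j$ depends only on $j$. Its Gram-Schmidt lengths satisfy $h_1\cdots h_j\leq(\theta\rho)^j$. Integrating over one vector after the other, we see that the set of such $j$-tuples has volume at most
\[
d^{O(1)}\int\prod_{l=1}^j\kappa_{d-l+1}h_l^{d-l}\,dh_l
\leq d^{O(1)}\kappa_d^j(\theta\rho)^{j(d-j)}\leq d^{O(1)}\theta^{jd},
\]
with implied constants depending on $j$. This tends to $0$. So for large $d$ some $L$ has $\lambda_1(B_d(1))>\theta\rho$ and $D_{d-j}(L)=D_j(L^*)>(\theta\rho)^j$.

Since $V_{d-j}(B_d(1))=\binom dj\kappa_d/\kappa_j$, inequality \eqref{e:schnell} for this lattice would imply
\[
\Bigl(\frac{\theta^2d}{2\pi e}\Bigr)^j\leq(\theta\rho)^{2j}<\frac{(2d)^j}{j!\,\kappa_j}.
\]
By Stirling's formula $j!\,\kappa_j>(2\pi j/e)^{j/2}$, and this exceeds $(4\pi e)^j$ when $j>8\pi e^3=504.8\ldots$ For $\theta$ close to $1$ we have a contradiction.
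\end{proof}

As a counterpart to \eqref{e:wills}, Henk and Wills \cite{HW} conjectured the following upper bound, and they proved it with an additional factor depending on $d$. Here Dirichlet-Voronoi cells and Lemma~\ref{l:band} give the conjectured constant.

\begin{theorem}\label{t:hw}
If $K\cap L$ is not contained in a hyperplane, then
\[
G(K)<\frac{\vol K}{D_d}+(d-1)!\,\frac{F(K)}{D_{d-1}}.
\]
\end{theorem}

\begin{proof}
By monotonicity we may assume that $K$ is a lattice polytope, and we let $\det L=1$. Write $G$, $G^\circ$ and $V$ for $G(K)$, $G^\circ(K)$ and $\vol K$, and put $N=d!\,V$ and $\Phi=(d-1)!\,F(K)/\ls$.

Triangulate $\partial K$ using all its lattice points as vertices, and let $S$ be the number of $(d-1)$-simplices. Each has area at least $\ls/(d-1)!$, and each vertex lies in at least $d$ of them. So
\begin{equation}\label{e:bd}
\Phi\geq S\geq G-G^\circ\geq d+1.
\end{equation}
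For $d=2$ the theorem now follows from Pick's formula. Let $d\geq3$, and suppose that $G\geq V+\Phi$. Then $G^\circ\geq1$ by \eqref{e:bd}.

Assume first that $G^\circ=1$. Then $S=G-1$, so every vertex lies in exactly $d$ simplices. Its $d$ neighbors are therefore pairwise adjacent. By connectedness there are only $d+1$ vertices. Hence $K$ is a simplex, $\Phi<d+2$ and $N\geq d+1$. Consider the outer normals of the facets, each with length $(d-1)!$ times the area of its facet. The lengths add up to $\Phi\ls$, and any $d$ of these vectors have determinant $\pm N^{d-1}$. Hadamard's inequality for the $d$ shortest ones and the bound $\ls\leq\sqrt d$ give
\[
(d+1)^{d-1}\leq\Bigl(\frac{d+2}{d+1}\Bigr)^d\ls^d<e\,d^{d/2}.
\]
This is false for $d\geq3$.

Now let $G^\circ\geq2$, so that $G\geq d+3$. For lattice polytopes with an interior lattice point, Hibi's lower bound theorem \cite{Hib} gives $N\geq1+(d-1)(G-d-1)+G^\circ$. Thus $G/N\leq(d+3)/(2d+1)$, and
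\[
t:=\frac\Phi N\leq\frac{d+3}{2d+1}-\frac1{d!}.
\]
The cells $y+\DV(L)$ with $y\in K\cap L$ lie in $K+B_d(\mu(L))$. By the Brunn-Minkowski theorem, $\vol(K+B_d(r))^{1/d}$ is concave in $r$. With Lemma~\ref{l:band} we get
\[
V+\Phi\leq G\leq V\Bigl(1+\frac{\mu(L)F(K)}{dV}\Bigr)^d\leq V(1+c_dt)^d,
\]
that is, $d!\leq\bigl((1+c_dt)^d-1\bigr)/t$. The right hand side increases with $t$. For $d=3$ we have $t\leq29/42$, and it is less than $5.83$. For $d\geq4$ we have $t\leq7/9$ and $c_d\leq(d+2)/(\pi\sqrt2)$, so it is at most $\frac97\bigl((1.36+0.18d)^d-1\bigr)$. For $d=4,5,6,7$ this is less than $23$, $75$, $271$, $1089$. For $d\geq8$ it is less than $\frac97(d/e)^d$. In each case it is less than $d!$, a contradiction.
\end{proof}

We close with three remarks. First, by Proposition~\ref{p:caps}, inequality \eqref{e:wills} fails for every lattice with $\ls(\det L)^{1/d}\geq4.6$. For the Barnes-Wall lattice in dimension $1024$ this quantity is $512^{1/4}>4.7$, so it is an explicit example. We do not know whether \eqref{e:wills} holds for $3\leq d\leq360$.

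Second, if $X$ is uniform on $\DV(\Z^d)$, then $\mathbb E|\ip Xu|\leq1/4$ for all unit vectors $u$, by \cite{LO}. So Lemma~\ref{l:fold} contains Theorem~\ref{t:bhw} with its sharp constant, apart from strictness.

Third, the best constant in the upper bound of Theorem~\ref{t:main} lies between $1/2$ and $1.05$. We do not know whether $\beta(L)\leq\tau(L)/2$ for all lattices.

\end{document}
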